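\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}

\newenvironment{proof}{\medskip\noindent\textbf{Proof.}}{\hfill$\square$\medskip}

\title{Linear-size balanced bi-trees from any depth first search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a directed graph, a \emph{bi-tree} consists of an in-tree and an out-tree which have the same root and no other common vertex. Bessy, Thomass\'e and Viennot proved that every strongly connected digraph on $n$ vertices contains a bi-tree whose two trees have at least $n/6$ vertices each, and that one can be found in quadratic time. We give a half-page proof of this theorem, which starts from an arbitrary depth first search tree and needs no circuit separator. The proof also raises $n/6$ to $n/4$, gives a linear-time algorithm, and allows vertex weights. In particular, the approximation ratio of the {\tt Forward Connected Pairs Problem} improves from $1/18$ to $1/8$.
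\end{abstract}

\section{Introduction}
\label{sec:introduction}

The problem {\tt Maximum Reachability Edge Temporalisation} ({\tt MRET}) asks for time labels on the arcs of a digraph under which as many couples of vertices as possible are joined by a path with strictly increasing labels. Balliu, Brunelli, Crescenzi, Olivetti and Viennot~\cite{Balliu} proved it NP-hard on strongly connected digraphs. They conjectured that every such digraph contains an in-tree and an out-tree of linear size, arc-disjoint and with a common root. This gives a constant approximation ratio, since one can travel to the root through the first tree and leave it through the second.

Bessy, Thomass\'e and Viennot~\cite{BTV} proved the conjecture in a stronger form. Their two trees share only the root, have at least $n/6$ vertices each, and are found in time $O(n^2)$. If the vertices have non-negative weights of sum $W$, each tree can be given weight at least $W/6$. The purpose of this note is to give a simpler proof of their theorem.

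\paragraph*{Related work}
The proof in~\cite{BTV}, which is the only earlier one we know of, has four steps. It first builds a \emph{left-maximal} depth first search tree, in which the subtrees below every vertex come in order of non-increasing size. It then selects a subtree containing between one and two thirds of the vertices, and closes a path of the tree into a circuit which separates the digraph in a balanced way. Finally it transfers the remaining vertices to the circuit as weights of two kinds, and cuts the circuit so as to keep half of each kind. The first step accounts for the quadratic running time, and the last one loses a factor of two.

The use of depth first search to find separating paths in digraphs goes back to Kao~\cite{Kao}; see also Aggarwal, Anderson and Kao~\cite{AAK}. Kao showed that every digraph has a path whose deletion leaves no strong component with more than half of the vertices. Grouping the components left by a separator in topological order is a standard way to balance its two sides (see for instance~\cite{KKK}). We use both ideas. From~\cite{BTV} we take the idea of descending a search tree until its subtrees drop below a threshold, and the observation that a set whose outgoing arcs all end in the separator can be attached to it by in-trees.

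\paragraph*{Main results}
We prove that every strongly connected digraph with $n$ vertices, $m$ arcs and non-negative vertex weights of sum $W$ contains a bi-tree whose two trees have weight at least $W/4$ each, and that it can be found in time $O(n+m)$ (Theorem~\ref{th:bitree}). As $m\le n^2$, this contains the bi-tree theorem of~\cite{BTV}, including its weighted and algorithmic forms. The only result we quote is that strong components can be computed in linear time, and it serves only for the running time.

\paragraph*{Main techniques: one path and its strong components}
A separating path does not immediately give a bi-tree, because the in-trees attached to it may come after the out-trees. This is why~\cite{BTV} closes the path into a circuit and then looks for a good place to cut it. In our proof the order of the attachments plays no role. We stop the path $P$ at a vertex $y$ which still has more than three quarters of the weight below it in the search tree, and we grow an in-tree around $P$ by adding whole strong components of $D-P$. If this in-tree does not overshoot, then what remains below $y$ is the out-tree. If it does, then the last component added is heavy, and it serves as the in-tree on its own. Being strongly connected, it can be rooted wherever we need.

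\section{Definitions}
\label{sec:definitions}

Let $D=(V,A)$ be a digraph with $n$ vertices and $m$ arcs. Opposite arcs are allowed and parallel arcs are not. Paths are directed and may consist of a single vertex. We use the same letter for a path or a tree and for its vertex set. The digraph is \emph{strong} if it has a path from every vertex to every other one, and the \emph{strong components} of a digraph are the vertex sets of its maximal strong subgraphs. Given weights $w\colon V\to\mathbb{R}_{\ge 0}$, we write $w(X)$ for the total weight of a set $X$. Adding or comparing two weights takes unit time.

An \emph{out-tree} is a rooted tree with all arcs directed away from the root, and an \emph{in-tree} is one with all arcs directed towards the root. A \emph{bi-tree} $B$ with \emph{center} $c$ is the union of an in-tree $B^-$ and an out-tree $B^+$, both rooted at $c$ and otherwise vertex-disjoint. As in~\cite{BTV}, the center counts in both trees, and $B$ is \emph{balanced} if $|B^-|=|B^+|$.

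A vertex $c\in X$ \emph{out-generates} the set $X$ if it has a path inside $X$ to every vertex of $X$. It \emph{in-generates} $X$ if every vertex of $X$ has a path inside $X$ to $c$. To obtain a bi-tree it is enough to find two sets $X,Y$ and a vertex $c$ such that
\begin{equation}\label{eq:bitree}
X\cap Y=\{c\},\qquad c \text{ in-generates } X,\qquad c \text{ out-generates } Y. \tag{$*$}
\end{equation}
Indeed, a backward search from $c$ in $X$ and a forward search from $c$ in $Y$ then give trees $B^-$ and $B^+$ with vertex sets $X$ and $Y$.

\section{Computing a bi-tree from a depth first search tree}
\label{sec:bitree}

A depth first search of a strong digraph, started at any vertex, produces a spanning out-tree $T$, called a \emph{\textsc{dfs}-tree}. We write $T_v$ for the set of descendants of $v$ in $T$, including $v$. We need one classical property of this tree~\cite{Tarjan}, and we recall its proof.

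\begin{proposition}\label{prop:dfs}
If $K$ induces a strong subgraph and $u$ is the first vertex of $K$ discovered by the search, then $K\subseteq T_u$.
\end{proposition}

\begin{proof}
When the search retreats from $u$, all out-neighbors of vertices of $T_u$ have been discovered. Each of them thus belongs to $T_u$ or was discovered before $u$. Hence no arc goes from $K\cap T_u$ to $K\setminus T_u$, and the latter set is empty by strong connectivity.
\end{proof}

\begin{theorem}\label{th:bitree}
Every strong digraph $D$ with non-negative vertex weights of sum $W$ contains a bi-tree $B$ with $w(B^-)\ge W/4$ and $w(B^+)\ge W/4$. Such a bi-tree can be computed in time $O(n+m)$.
\end{theorem}

\begin{proof}
We may assume $W>0$. Let $k=W/4$ and let $T$ be any \textsc{dfs}-tree of $D$, with root $r$. Two disjoint subtrees cannot both weigh more than $3k$, so the vertices $v$ with $w(T_v)>3k$ form a path $P$ of $T$, from $r$ to some vertex $y$.

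List the strong components of $D-P$ so that every arc between two of them goes from the later one to the earlier one. Starting from $L=\emptyset$, add them to $L$ in this order, and stop as soon as $w(P\cup L)\ge k$. Then \emph{every arc leaving $L$ ends in $P$}. We now find sets $X,Y$ of weight at least $k$ satisfying~\eqref{eq:bitree}.

\medskip\noindent
\emph{Case 1: $w(L)\le 2k$.} We take
\[
X=P\cup L,\qquad Y=T_y\setminus L,\qquad c=y.
\]
Then $w(X)\ge k$, $w(Y)>3k-2k=k$ and $X\cap Y=P\cap T_y=\{y\}$. Every vertex of $L$ has a path to $P$ in $D$. This path stays in $L$ until it first meets $P$, from where we can follow $P$ to $y$. So $y$ in-generates $X$. For $v\in Y$, the path of $T$ from $y$ to $v$ avoids $P$ after $y$, so if it entered $L$ it could never leave. As $v\notin L$, this path lies in $Y$. So $y$ out-generates $Y$.

\medskip\noindent
\emph{Case 2: $w(L)>2k$.} The last component $K$ added to $L$ has weight more than $k$, since $w(L\setminus K)<k$ by the stopping rule. By Proposition~\ref{prop:dfs}, $K\subseteq T_u$ for some $u\in K$. Since $u\notin P$, the set $V\setminus T_u$ has weight at least $k$, and $r$ out-generates it along $T$. Let $Q$ be a shortest path in $D$ from $K$ to $r$, and let $c$ be its first vertex, which is its only vertex in $K$. We take
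\[
X=K,\qquad Y=Q\cup (V\setminus T_u).
\]
Then $X\cap Y=\{c\}$. The vertex $c$ in-generates $X$ because $K$ is a strong component, and it out-generates $Y$ because $Q$ leads to $r$.

\medskip
For the running time, one depth first search gives $T$, the values $w(T_v)$ and the path $P$. Tarjan's algorithm~\cite{Tarjan} lists the strong components of $D-P$ in the required order in time $O(n+m)$. At most three more searches give $Q$, $B^-$ and $B^+$.
\end{proof}

Giving weight $1$ to every vertex, and then deleting leaves from the two trees, we obtain the balanced version.

\begin{corollary}\label{cor:balanced}
Every strong digraph on $n$ vertices contains a balanced bi-tree $B$ with $|B^-|=|B^+|=\lceil n/4\rceil$, which can be computed in time $O(n+m)$.
\end{corollary}

\section{Forward connecting a constant fraction of the pairs}
\label{sec:forward}

Given an enumeration of $V$, a path is \emph{forward} if its vertices appear in increasing order. The {\tt Forward Connected Pairs Problem} ({\tt FCPP}) of~\cite{BTV} asks for an enumeration of a strong digraph which maximizes the number of pairs of distinct vertices joined by a forward path. We pass from a bi-tree to an enumeration as in~\cite{BTV}, where the resulting ratio is $1/18$.

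\begin{corollary}
On strong digraphs, {\tt FCPP} has a $1/8$-approximation and {\tt MRET} has a $1/16$-approximation, both in time $O(n+m)$.
\end{corollary}

\begin{proof}
Instances with $n<16$ are solved by exhaustive search, so assume $n\ge 16$. Enumerate the bi-tree $B$ of Corollary~\ref{cor:balanced} in topological order, followed by the other vertices. There is a forward path from every $x\in B^-$ to every $z\in B^+$. Only one of these couples has $x=z$, which leaves at least $n^2/16-1\ge n(n-1)/16$ couples of distinct vertices. The optimum of {\tt FCPP} is at most $n(n-1)/2$. For {\tt MRET}, label each arc by the position of its tail. The labels strictly increase along every forward path, and there are only $n(n-1)$ couples of distinct vertices in all.
\end{proof}

\section{Questions}
\label{sec:questions}

An example in~\cite{Balliu} shows that the two trees cannot always both have more than $n/3+O(1)$ vertices. The best possible constant in Theorem~\ref{th:bitree} therefore lies between $1/4$ and $1/3$. Our proof loses only through the last component added to $L$. If we could always ensure $w(L)\le k$, then defining $P$ by $w(T_v)>W-k$ would make Case~1 work with $k=W/3$.

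\begin{problem}
Does every strong digraph on $n$ vertices contain a bi-tree whose two trees have at least $n/3$ vertices each?
\end{problem}

Our argument bypasses left-maximal \textsc{dfs}-trees, so it does not answer the question of~\cite{BTV} on computing them in subquadratic time. Nor does it settle their conjecture that $O(\log n)$ enumerations suffice to join every pair of vertices of a strong digraph by a forward path.

\end{document}
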